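\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\RH}{\mathcal{RH}}
\newcommand{\VE}{\mathcal{VE}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title{A Riemann--Hilbert correspondence for higher Lie algebroids}
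\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every higher Lie algebroid, higher holonomy is an $A_\infty$-quasi-equivalence between flat $\Z$-connections and smooth infinity-local systems on the fundamental infinity-groupoid. There is no hypothesis of compactness, integrability or constant rank. For the tangent bundle we recover the theorem of Block and Smith. The inverse is an explicit dg-functor, given by differentiation, and it remains a quasi-equivalence for unbounded complexes of Banach bundles. As consequences we prove a conjecture of Zeng on foliations and a de Rham theorem for all diffeological spaces. We also show that the tangent bundle is the only Lie algebroid for which smoothness of the local systems can be ignored.
\end{abstract}

\section{Introduction}

Parallel transport turns a flat vector bundle on a manifold $M$ into a representation of the fundamental groupoid, and all finite-dimensional representations arise in this way. Block and Smith \cite{BS} found a version of this fact which sees the whole homotopy type of $M$. For compact $M$ they showed that the higher holonomy of Chen and Igusa \cite{Ig} is an $A_\infty$-quasi-equivalence from flat $\Z$-connections to infinity-local systems on the smooth singular set $\pi_\infty M$.

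Both sides still make sense when the de Rham algebra is replaced by the dga $\A$ of a higher Lie algebroid, also called an NQ-manifold. Lie algebras, foliations, Poisson manifolds and Courant algebroids all give examples. The $n$-simplices of $\pi_\infty\A$ are the dga maps $\A\to\Omega(\Delta^n)$, and flat $\Z$-connections are the representations up to homotopy of \cite{AC}. The holonomy functor was extended to Lie algebroids by Arias Abad and Sch\"atz \cite{AS}, and to higher Lie algebroids by Holtrop and Pedregal \cite{HP}. Our main result, Theorem \ref{main}, is that this functor
\[
\RH\colon \Pc^{\fin}_\A\longrightarrow \Loc^{\fin}(\pi_\infty\A)
\]
is a quasi-equivalence for every $\A$. The target consists of the infinity-local systems that depend smoothly on the simplex, and the superscript indicates bounded complexes of finite rank. We construct a dg-functor $\VE$ with $\VE\circ\RH=\id$, which supplies an inverse functor of the sort left open in \cite{BS}. Every smooth infinity-local system $F$ is isomorphic, and not merely homotopy equivalent, to $\RH(\VE F)$. The functor $\VE$ is a quasi-equivalence for unbounded complexes of Banach bundles as well.

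The theorem of \cite{BS} has been extended to non-compact manifolds and to topological spaces in \cite{CHL}, and to projectively flat connections in \cite{An}. For other algebroids the closest results are due to Zeng. In \cite{Z1} he proves an equivalence for regular foliations of compact manifolds, assuming that the coefficient complexes have cohomology of locally constant rank, and after sheafifying the morphism complexes of the target. He conjectures that the sheafification is unnecessary. In \cite{Z2} he proves the equivalence without these restrictions for the Lie $2$-algebroid of the singular foliation $\langle x\partial_x,y\partial_x\rangle$ on open subsets of $\R^2$, using a finite-dimensional model of $\pi_\infty\A$. With scalar coefficients, Cabrera and del Hoyo \cite{CdH} prove a van Est theorem for higher Lie groupoids.

The proof in \cite{BS} passes to the cohomology bundles of the fibres and applies the de Rham theorem for local systems. This is not possible in general, since the cohomology of the fibres jumps from leaf to leaf. We use instead that a simplex of $\pi_\infty\A$ can be restricted along \emph{every} affine map of simplices, smoothly in the map. We first identify $\A$ with the algebra of forms on simplices that are natural for affine maps. Next we resolve $\pi_\infty\A$ by spaces of cones. One affine substitution contracts the resolution, and a second contracts each cone. Neither is sensitive to the ranks of the coefficients. The resolution is modelled on the double complex in the van Est theorem for Lie groupoids \cite{Cr,MS}. Differentiation of representations up to homotopy was introduced for Lie groupoids in \cite{AS0}, and differentiation and d\'ecalage are also used in \cite{Z2}.

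Our argument applies to any simplicial space with a smooth action of affine maps. In Section \ref{sec:ex} we deduce Zeng's conjecture and a de Rham theorem for diffeological spaces. We also show that, for a Lie algebroid, forgetting smoothness is a quasi-equivalence exactly when the anchor is an isomorphism. So the theorem of \cite{BS} is a special case of ours, and smoothness is necessary for all other Lie algebroids.

\section{Smooth Infinity-Local Systems}

\subsection{Affine Simplicial Spaces}

Manifolds are Hausdorff and second countable. A \emph{smooth space} is a diffeological space, except that we allow the domains of plots to be manifolds with corners. A function is smooth if it is smooth on every plot. It is enough to test this on plots without corners: substitute squares for the boundary coordinates and apply Whitney's theorem on even functions \cite{Wh}.

A \emph{vector bundle} $E$ on a smooth space $Z$ consists of Banach spaces $E_z$, together with a smooth bundle structure on the pull-back to each plot, compatible with reparametrization. A \emph{graded bundle} is a sequence $(E^i)_{i\in\Z}$ of vector bundles. A map of degree $r$ is a sequence of bounded operators $E^i\to E'^{\,i+r}$, and smoothness is tested for each $i$ separately. A graded bundle has \emph{finite type} if the $E^i$ have finite rank and almost all vanish.

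Write $e_0,\dots,e_n$ for the vertices of $\Delta^n$. An affine map $\ell\colon\Delta^m\to\Delta^n$ is determined by the points $y_j=\ell(e_j)$, which are arbitrary.

\begin{Defn}
An \emph{affine simplicial space} $X$ is a sequence of smooth spaces $X_n$ with smooth maps
\[
X_n\times(\Delta^n)^{m+1}\to X_m,\qquad(\sigma,\ell)\mapsto\sigma\ell=\sigma[y_0,\dots,y_m],
\]
such that $(\sigma\ell)\ell'=\sigma(\ell\ell')$ and $\sigma\,\id=\sigma$.
\end{Defn}

Faces and degeneracies are affine, so $X$ is in particular a simplicial smooth space. We denote the faces of $\sigma$ by $\partial_j\sigma$, and put $\sigma_{(i\dots j)}=\sigma[e_i,\dots,e_j]$.

\begin{Example}
A \emph{higher Lie algebroid} over a manifold $M$ is a dga $(\A,Q)$ with $\A=\Gamma(M,\Sym W)$, where $W=\bigoplus_{j\ge1}W^j$ and each $W^j$ has finite rank. Lie algebroids are the case $W=W^1$. An $n$-simplex $\sigma$ of $\pi_\infty\A$ is a dga map $\sigma^*\colon\A\to\Omega(\Delta^n)$ covering a smooth map $\Delta^n\to M$. A family $\sigma_u$ is a plot if $(\sigma_u^*\xi)_x$ is smooth in $(u,x)$ for every $\xi\in\A$. With $(\sigma\ell)^*=\ell^*\sigma^*$, this is an affine simplicial space whose space of vertices is $M$. For $\A=\Omega(M)$ it is $\pi_\infty M$.
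\end{Example}

\subsection{The dg-category of Smooth Infinity-Local Systems}

Let $X$ be a simplicial smooth space and let $E,E'$ be graded bundles on $X_0$. A \emph{cochain} of degree $|\phi|$ is a sequence $\phi=(\phi_k)_{k\ge0}$, where
\[
\phi_k(\sigma)\in\Hom^{|\phi|-k}(E_{\sigma_{(k)}},E'_{\sigma_{(0)}})
\]
is smooth in $\sigma\in X_k$. It is \emph{normalized} if it vanishes on degenerate simplices. For $\sigma\in X_k$ put
\begin{align*}
(\psi\cup\phi)(\sigma)&=\sum_{j=0}^k(-1)^{j|\phi|}\psi_j(\sigma_{(0\dots j)})\,\phi_{k-j}(\sigma_{(j\dots k)}),\\
(\hat\delta\phi)(\sigma)&=(-1)^{|\phi|}\sum_{j=1}^{k-1}(-1)^j\phi_{k-1}(\partial_j\sigma).
\end{align*}

\begin{Defn}
A \emph{smooth infinity-local system} is a graded bundle $E$ on $X_0$ with a cochain $F$ of degree $1$ from $E$ to itself such that $F_1=\id$ on degenerate edges, $F_k=0$ on degenerate simplices for $k\ge2$, and $\hat\delta F+F\cup F=0$. On $\sigma\in X_k$ the last equation reads
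\begin{equation}\label{MC}
\sum_{j=0}^k(-1)^jF_j(\sigma_{(0\dots j)})F_{k-j}(\sigma_{(j\dots k)})=\sum_{j=1}^{k-1}(-1)^jF_{k-1}(\partial_j\sigma).
\end{equation}
These are the objects of a dg-category $\Loc(X)$. The morphisms are the normalized cochains, composition is $\cup$, and the differential is
\[
D\phi=\hat\delta\phi+F'\cup\phi-(-1)^{|\phi|}\phi\cup F .
\]
\end{Defn}

Apart from smoothness, this is the category of unital representations up to homotopy of \cite[\S2.1]{AS}. The superscript $\fin$ will always denote the full subcategory of objects of finite type. The differential $D$ does not decrease $k$. Its part $D_0$ that preserves $k$ is the graded commutator with the fibre differentials $F_0$ and $F_0'$.

\begin{Lem}\label{filt}
Let $H=\prod_{k\ge0}H_k$ be a complex whose differential does not decrease $k$. If each associated graded complex $H_k$ is acyclic, then so is $H$. A chain map of such complexes that does not decrease $k$, and is a quasi-isomorphism on each $H_k$, is a quasi-isomorphism.
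\end{Lem}
\begin{proof}
The lowest component of a cocycle is a coboundary in $H_k$. Subtract the differential of a primitive and repeat. The sum of the primitives is defined in the product. For the second statement apply the first to the cone.
\end{proof}

The next lemma is the analogue of the criteria in \cite{Bl} and \cite[\S2.3]{BS}.

\begin{Lem}\label{HE}
Let $\phi\colon F\to F'$ be closed of degree $0$. If $\phi_0$ is a homotopy equivalence of complexes of bundles on $X_0$, then $\phi$ is a homotopy equivalence in $\Loc(X)$.
\end{Lem}
\begin{proof}
For any object $F''$, consider $\phi\cup-\colon\Loc(X)(F'',F)\to\Loc(X)(F'',F')$. On each graded piece it is composition with $\phi_0$, which is a homotopy equivalence. So it is a quasi-isomorphism by Lemma \ref{filt}. Now apply the Yoneda lemma in the homotopy category.
\end{proof}

\section{Differentiation and Holonomy of $\Z$-graded Connections}

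\subsection{Sign Conventions}

We write coefficients to the left of forms and use the Koszul rule. Thus
\[
(f'\otimes a')(f\otimes a)=(-1)^{|a'||f|}f'f\otimes a'a,\qquad d(f\otimes a)=(-1)^{|f|}f\otimes da,
\]
and similarly for other odd operators on forms. We put $\varepsilon_k=(-1)^{k(k-1)/2}$, so that $\varepsilon_{i+j}=(-1)^{ij}\varepsilon_i\varepsilon_j$ and $\varepsilon_{k+1}=(-1)^k\varepsilon_k$.

A \emph{$\Z$-connection} over $\A$ on a graded bundle $E\to M$ is given in a trivialization by $\E=Q+\omega$. Here $\omega=\sum_{k\ge0}\omega^k$ is a formal sum with $\omega^k\in\End^{1-k}(E)\otimes\A^k$. It is flat if $Q\omega+\omega\omega=0$. Flat $\Z$-connections form a dg-category $\Pc_\A$. Its morphisms are formal sums $\phi=\sum\phi^k$ with $\phi^k\in\Hom^{|\phi|-k}(E,E')\otimes\A^k$, and its differential is $\phi\mapsto\E'\phi-(-1)^{|\phi|}\phi\E$. The subcategory $\Pc_\A^{\fin}$ is Block's category of cohesive modules \cite{Bl}.

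\subsection{Natural Forms}

Let $X$ be an affine simplicial space and $B$ a bundle on $X_0$. For $\sigma\in X_n$ let $\sigma^*B$ be the pull-back of $B$ along the map $\Delta^n\to X_0$, $x\mapsto\sigma[x]$. It is trivial, and can be trivialized smoothly in $\sigma$, locally on any plot.

\begin{Defn}
A \emph{natural $q$-form} with values in $B$ assigns to each $\sigma\in X_n$, for all $n$, a form $\phi(\sigma)\in\Omega^q(\Delta^n,\sigma^*B)$. We require that $\phi(\sigma)_x$ be smooth in $(\sigma,x)$, and that $\phi(\sigma\ell)=\ell^*\phi(\sigma)$ for all affine $\ell$. Natural $\Z$-connections on a graded bundle over $X_0$ are defined in the same way. The flat ones, with natural forms as morphisms, form a dg-category $\Pc(X)$.
\end{Defn}

A natural $0$-form is simply a smooth section on $X_0$. The morphism complexes of $\Pc(X)$ are products over the form degree $k$. As before, the part $D_0$ of the differential that preserves $k$ is the commutator with the fibre differentials.

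The following description of natural forms is in the spirit of \cite{FH}. The first step of its proof is the homotopy lemma of \v Severa and \v Sira\v n \cite[\S3]{SS}, whose short argument we include.

\begin{Prop}\label{nat}
Let $B$ be a bundle on $M$. Every natural $B$-valued $q$-form on $\pi_\infty\A$ equals $\sigma\mapsto\sigma^*\xi$ for a unique $B$-valued element $\xi$ of $\A^q$. Consequently pull-back is an isomorphism of dg-categories $\Pc_\A\cong\Pc(\pi_\infty\A)$.
\end{Prop}
\begin{proof}
We may assume $q\ge1$. Realize $\Delta=\Delta^q$ in $\R^q$ with $e_0=0$ and $e_1,\dots,e_q$ the standard basis. Let $O\subset M$ be a coordinate ball, and trivialize $B$ and $W$ over it. Let $z^i$ run over the coordinates of $O$ and the frames of the $W^j$, and write $Qz^i=C^i(z)$. A $q$-simplex lying over $O$ is a family of forms $a^i$ on $\Delta$, of degrees $|z^i|$, with $da^i=C^i(a)$. Let $a^+$ denote its components of positive degree.

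\emph{Step 1: a retraction onto simplices.} Let $m\in O$, and let $b=(b^i)$ be arbitrary forms on $\Delta$ of degrees $|z^i|$, indexed by the generators of positive degree. Put $\gamma(t,x)=tx$ and $H^i=\iota_{\partial_t}\gamma^*b^i$, with $H^i=0$ if $|z^i|=0$. Consider forms $A^i=A^i_t+dt\wedge H^i$ on $[0,1]\times\Delta$. The form $G^i=dA^i-C^i(A)$ has no $dt$-component if and only if
\begin{equation}\label{ODE}
\dot A^i_t=d_xH^i+\sum_jH^j\,\frac{\partial C^i}{\partial z^j}(A_t).
\end{equation}
We solve this with the constant initial value $A_0=(m,0)$. For each $x\in\Delta$ it is a finite-dimensional ordinary differential equation, and for $b=0$ the solution is constant. So for any smooth family $(m_u,b_u)$, the solution exists on $[0,1]\times\Delta$ and is smooth for all $u$ near a point where $b_u=0$.

Since $Q^2=0$, we have $dG^i=-\sum_jG^j\,(\partial C^i/\partial z^j)(A)$. The $dt$-component of this identity is a homogeneous linear differential equation for $G$, and $G$ vanishes at $t=0$. Hence $G=0$, and $R(m,b):=A_1$ is a simplex. It has two further properties.
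\begin{itemize}
\item[(i)] If $a$ is a simplex over $O$ with first vertex $m$, then $R(m,a^+)=a$. Indeed, $A=\gamma^*a$ solves \eqref{ODE}.
\item[(ii)] If $b$ has constant coefficients, the value of $R(m,b)$ at $x=0$ is $(m,b)$. Indeed, at $x=0$ we have $H^i=0$ and $d_xH^i=|z^i|\,t^{|z^i|-1}b^i$.
\end{itemize}

\emph{Step 2: uniqueness.} Suppose that a monomial $z^{i_1}\cdots z^{i_r}$ in the generators of positive degree has non-zero coefficient in $\xi$ at $m$. Cut $\{1,\dots,q\}$ into blocks $J_l$ of sizes $|z^{i_l}|$, and put $b^i=\sum_{l:\,i_l=i}dx^{J_l}$. Substituting $b$ kills all other monomials of degree $q$. It sends the chosen one to a non-zero multiple of the volume form, since a repeated generator is even. By (ii), $R(m,sb)^*\xi\ne0$ for small $s>0$.

\emph{Step 3: existence.} Let $\phi$ be a natural $q$-form. For a $q$-simplex $\sigma$ put $f(\sigma)=\phi(\sigma)_0(e_1,\dots,e_q)$. Diagonal matrices $t\in[0,1]^q$ and permutation matrices $g$ map $\Delta$ to itself, and
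\[
f(\sigma t)=t_1\cdots t_q\,f(\sigma),\qquad f(\sigma g)=\operatorname{sgn}(g)f(\sigma).
\]
Suppose that $m=\sigma[0]\in O$, and let $a^i=\sum_Ja^i_J\,dx^J$ be the components of $\sigma$ near $0$. For small $t$ the simplex $\sigma t$ lies over $O$, and Taylor's formula gives
\[
t^*a^+=\sum_{\emptyset\ne S\subset\{1,\dots,q\}}t^SP_S+\sum_jt_j^2\,r_j(t),\qquad
P^i_S=\sum_{J\subset S,\ |J|=|z^i|}\partial_{S\setminus J}a^i_J(0)\,x^{S\setminus J}dx^J .
\]
Here $t^S=\prod_{j\in S}t_j$, and the $r_j(t)$ are smooth families of forms. The function
\[
\Phi(t,s)=f\Bigl(R\bigl(m,\textstyle\sum_St^SP_S+\sum_js_jr_j(t)\bigr)\Bigr)
\]
is smooth near $(0,0)$. By (i), $\Phi(t,t_1^2,\dots,t_q^2)=t_1\cdots t_qf(\sigma)$. Therefore
\[
f(\sigma)=\partial_{t_1}\cdots\partial_{t_q}\big|_{t=0}\ (f\circ R)\bigl(m,\textstyle\sum_St^SP_S\bigr).
\]
The $P_S$ lie in a finite-dimensional space $L$ of polynomial forms that does not depend on $\sigma$, and $f\circ R$ is smooth near $O\times\{0\}\subset O\times L$. By the chain rule, $f(\sigma)$ is a finite sum of terms
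\[
w(m)\prod_{l=1}^r\partial_{I_l}a^{i_l}_{J_l}(0).
\]
In each term the sets $I_1,J_1,\dots,I_r,J_r$ are disjoint with union $\{1,\dots,q\}$, and $w$ is a smooth section of $B|_O$ independent of $\sigma$.

Apply this formula to each $\sigma g$ and average with signs. The alternation of the tensor $\partial_Ia^i_J$ in all its indices is a constant multiple of $a^i$ if $|I|=0$. It is a constant multiple of $da^i=\sigma^*Qz^i$ if $|I|=1$, and it is zero if $|I|\ge2$. The alternation of a tensor product is a constant multiple of the wedge product of the alternations. Hence there is a $B$-valued element $\xi_O$ of $\A^q|_O$ such that $f(\sigma)=(\sigma^*\xi_O)_0(e_1,\dots,e_q)$ whenever $\sigma[0]\in O$.

A partition of unity gives a global $\xi$ with this property for all $\sigma$. Now let $\tau$ be any simplex and take $\sigma=\tau[x,y_1,\dots,y_q]$. We find that $\phi(\tau)_x$ and $(\tau^*\xi)_x$ agree on $(y_1-x,\dots,y_q-x)$. The vectors $y-x$ span the tangent space, so $\phi(\tau)=\tau^*\xi$.

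For the last statement choose an ordinary connection on each $E^i$. This gives a $\Z$-connection over $\A$, whose pull-back is a natural one. Every other $\Z$-connection, on either side, differs from it by a form of degree $1$. Pull-back preserves curvature, differentials and products, so the claim follows from the first statement.
\end{proof}

\subsection{Differentiation}

For a smooth function $c(y_0,\dots,y_k)$ on $(\Delta^n)^{k+1}$ define, in affine coordinates, the Alexander--Spanier derivative
\[
\lambda(c)_x=\sum_{i_1,\dots,i_k}\frac{\partial^kc}{\partial y_1^{i_1}\cdots\partial y_k^{i_k}}(x,\dots,x)\,dx^{i_1}\wedge\dots\wedge dx^{i_k}.
\]
It commutes with affine pull-back. If $a$ is an alternating $k$-form, then
\begin{equation}\label{lead}
c(x,x+sv_1,\dots,x+sv_k)=\frac{s^k}{k!}\,a(v_1,\dots,v_k)+O(s^{k+1})\quad\Longrightarrow\quad\lambda(c)_x=a .
\end{equation}

Let $\delta=\sum_j(-1)^j\partial_j^*$ be the full coboundary. Then $\lambda(\delta c)=d\lambda(c)$. Indeed $\lambda$ kills $\partial_j^*c$ for $j\ge1$, and $\lambda(\partial_0^*c)$ differs from $d\lambda(c)$ by terms with two derivatives in the same variable, which vanish by symmetry.

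Suppose that $c(y_0,\dots,y_j)$ is normalized, that is, zero whenever two consecutive arguments agree. Then it vanishes to order $j$ on the diagonal, as one sees in the variables $y_0$ and $y_i-y_{i-1}$. It follows that
\[
\lambda\bigl(c(y_0,\dots,y_j)\,c'(y_j,\dots,y_k)\bigr)=\lambda(c)\wedge\lambda(c'),
\]
because the derivative in $y_j$ contributes only when it falls on $c$.

Now let $X$ be an affine simplicial space and let $\sigma\in X_n$. Trivialize the bundles over $\sigma$. A cochain $\phi$ then gives functions $\phi^\sigma_k(y_0,\dots,y_k)=\phi_k(\sigma[y_0,\dots,y_k])$, which are normalized if $\phi$ is. For an infinity-local system we have $F^\sigma=\one+\alpha$, where $\one$ is the $1$-cochain with constant value $\id$ and $\alpha$ is normalized. Define
\[
\VE(\phi)(\sigma)=\sum_k\varepsilon_k\lambda(\phi_k^\sigma),\qquad
\VE(F)(\sigma)=d+\sum_k\varepsilon_k\lambda(\alpha_k).
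\]

\begin{Prop}\label{VE}
These formulas define a dg-functor $\VE\colon\Loc(X)\to\Pc(X)$. It preserves the underlying complex of bundles, commutes with pull-back along maps of affine simplicial spaces, and is surjective on morphism complexes.
\end{Prop}
\begin{proof}
In a trivialization put
\[
\tilde\delta\phi=\hat\delta\phi+\one\cup\phi-(-1)^{|\phi|}\phi\cup\one=(-1)^{|\phi|}\delta\phi .
\]
Then \eqref{MC} becomes $\tilde\delta\alpha+\alpha\cup\alpha=0$, and $D\phi=\tilde\delta\phi+\alpha'\cup\phi-(-1)^{|\phi|}\phi\cup\alpha$. By the properties of $\lambda$ and the two identities for $\varepsilon_k$, the map $\sum\varepsilon_k\lambda$ on normalized cochains carries $\cup$ to the Koszul product and $\tilde\delta$ to $d$. So $\VE(F)(\sigma)$ is flat, and $\VE$ respects composition and differentials.

A change of trivialization $g$ replaces $\phi$ by $g'\cup\phi\cup g^{-1}$, and replaces $\alpha$ by $g\cup\alpha\cup g^{-1}+g\cup\tilde\delta g^{-1}$. These are carried to the transformation laws of forms and connections. Hence $\VE$ is well defined. Smoothness and naturality are clear from the formulas.

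Given a natural $k$-form $\beta$, define a cochain on $X_k$ by
\begin{equation}\label{int}
\tilde\beta(\sigma)=\varepsilon_k\int_{x\in\Delta^k}F'_1(\sigma[e_0,x])\;\beta(\sigma)_x\;F_1(\sigma[x,e_k]).
\end{equation}
It is normalized, since on a degenerate simplex the integrand is pulled back from $\Delta^{k-1}$. By \eqref{lead}, $\VE(\tilde\beta)=\beta$.
\end{proof}

\subsection{Holonomy}

We next construct a preimage under $\VE$ of every object, with no finiteness assumption. The construction is a twisted form of the expression for the integral over a simplex as a composite of radial homotopies; compare \cite[\S3]{Ge} and \cite{MS}.

Let $\E$ be a flat $\Z$-connection on a graded bundle $E$ over $\Delta^n$, with fibre differential $\partial$, and let $y\in\Delta^n$. Let $N_y\subset\Omega(\Delta^n,E)$ be the kernel of contraction with the radial vector field $x-y$. Let $p_y\beta\in E_y$ be the value at $y$ of the $0$-form part of $\beta$.

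\begin{Lem}\label{contr}
For $e\in E_y$ and $\alpha\in\Omega(\Delta^n,E)$ there is a unique $\beta\in N_y$ with $p_y\beta=e$ and $\E\beta-\alpha\in N_y$. Write $\beta=i_ye+h_y\alpha$. Then
\begin{gather*}
p_y\E=\partial p_y,\qquad \E i_y=i_y\partial,\qquad \E h_y+h_y\E=1-i_yp_y,\\
p_yi_y=1,\qquad p_yh_y=0,\qquad h_yh_y=0,\qquad h_yi_y=0 .
\end{gather*}
These operators depend smoothly on parameters and commute with pull-back along affine maps that preserve the base points.
\end{Lem}
\begin{proof}
Trivialize $E$, and write $\E=d+\omega$ and $\omega^+=\sum_{j\ge1}\omega^j$. Let $K=K_y$ be the usual homotopy operator of $\gamma_y(t,x)=y+t(x-y)$. Its kernel is $N_y$, its image lies in $N_y$, and $p_yK=0$. Also $dK+Kd=1-p_y$, where elements of $E_y$ are regarded as constant sections. Since $\omega^0$ preserves $N_y$, the conditions on $\beta$ are equivalent to
\[
\beta=e+K\alpha-K\omega^+\beta .
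\]
For $\beta\in N_y$ we have
\[
\gamma_y(s,\cdot)^*K\omega^+\beta=\int_0^s(\iota_{\partial_t}\gamma_y^*\omega^+)\;\gamma_y(t,\cdot)^*\beta\,dt .
\]
So on $N_y$ the operator $(K\omega^+)^r$ is an integral over $1\ge t_1\ge\dots\ge t_r\ge0$. It is $O(C^r/r!)$, and so is each of its derivatives. Only finitely many $E^i$ occur in a given total degree. This proves existence, uniqueness and smoothness, and gives
\begin{equation}\label{series}
i_y=\sum_{r\ge0}(-K_y\omega^+)^r,\qquad h_y=\sum_{r\ge0}(-K_y\omega^+)^rK_y .
\end{equation}

The identity $p_y\E=\partial p_y$ is clear. The last four identities hold by definition, since $h_y$ vanishes on $N_y$. The form $\E i_ye$ lies in $N_y$, is $\E$-closed, and has value $\partial e$ at $y$. By uniqueness it equals $i_y\partial e$. The form $\beta=\alpha-\E h_y\alpha$ lies in $N_y$ and satisfies $p_y\beta=p_y\alpha$ and $\E\beta=\E\alpha$. So it equals $i_yp_y\alpha+h_y\E\alpha$. Finally, affine maps intertwine radial vector fields, so naturality also follows from uniqueness.
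\end{proof}

For an object $(E,\E)$ of $\Pc(X)$ and $\sigma\in X_k$, use the operators of $\E(\sigma)$ to define
\[
\Hol(\E)_0=\partial,\qquad
\Hol(\E)_k(\sigma)=(-1)^{k-1}p_{e_0}h_{e_1}\cdots h_{e_{k-1}}i_{e_k}\quad(k\ge1).
\]

\begin{Prop}\label{Hol}
$F=\Hol(\E)$ is a smooth infinity-local system, and $\VE(F)=\E$.
\end{Prop}
\begin{proof}
Fix $\sigma\in X_n$. By naturality $F^\sigma_k(y_0,\dots,y_k)=(-1)^{k-1}G_k$, where $G_k=p_{y_0}h_{y_1}\cdots h_{y_{k-1}}i_{y_k}$ is formed using $\E(\sigma)$. Moving $\E$ through this product gives
\[
\partial G_k-(-1)^{k-1}G_k\partial=\sum_{j=1}^{k-1}(-1)^{j-1}\bigl(G_{k-1}(y_0,\dots,\hat y_j,\dots,y_k)-G_j(y_0,\dots,y_j)G_{k-j}(y_j,\dots,y_k)\bigr).
\]
This is \eqref{MC}. The conditions on degenerate simplices are the last four identities of Lemma \ref{contr}.

To compute $\VE(F)$, put $y_0=x$ and $y_j=x+sv_j$, and expand $G_k$ by \eqref{series}. A term with $r$ factors $\omega^{j_1},\dots,\omega^{j_r}$ contains $k-1+r$ operators $K$. It survives $p_{y_0}$ only if $\sum j_l=k-1+r$. Pulling back by the dilation of ratio $s$ about $x$ shows that such a term is $O(s^{k-1+r})$. By the factorial bound, the terms with $r\ge2$ add up to $O(s^{k+1})$. The term with $r=0$ is $\id$ if $k=1$ and zero otherwise.

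Since $K$ kills functions, the only term with $r=1$ is $-p_{y_0}K_{y_1}\cdots K_{y_k}\omega^k$. Up to $O(s^{k+1})$ we may replace $\omega^k$ by its value at $x$, a sum of terms $f\otimes a$ with $a$ constant and $|f|=1-k$. On a vector $e$ the Koszul signs multiply to $(-1)^{k|e|+k(|e|+1-k)}=1$. Moreover
\[
p_{y_0}K_{y_1}\cdots K_{y_k}a=\frac1{k!}\,\iota_{y_0-y_1}\cdots\iota_{y_{k-1}-y_k}a=(-1)^k\varepsilon_k\frac{s^k}{k!}\,a(v_1,\dots,v_k).
\]
Writing $F^\sigma=\one+\alpha$, we get $\alpha_k=\varepsilon_k\frac{s^k}{k!}\,\omega^k_x(v_1,\dots,v_k)+O(s^{k+1})$. Now apply \eqref{lead}.
\end{proof}

\section{An $A_\infty$-quasi-equivalence}

\begin{Thm}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] For every affine simplicial space $X$, the dg-functor $\VE\colon\Loc(X)\to\Pc(X)$ is surjective on objects and is a surjective quasi-isomorphism on all morphism complexes. If $\VE(F)=\VE(F')$, there is a closed invertible morphism $\phi\colon F\to F'$ with $\phi_0=\id$.
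\item[(b)] For every higher Lie algebroid $\A$, the functor $\VE\colon\Loc(\pi_\infty\A)\to\Pc_\A$ is a quasi-equivalence, and higher holonomy is an $A_\infty$-quasi-equivalence
\[
\RH\colon\Pc_\A^{\fin}\longrightarrow\Loc^{\fin}(\pi_\infty\A).
\]
It satisfies $\VE\circ\RH=\id$, and every object $F$ of $\Loc^{\fin}(\pi_\infty\A)$ is isomorphic to $\RH(\VE F)$.
\end{enumerate}
\end{Thm}

\subsection{The Functor $\RH$}

We quote the existence of the $A_\infty$-functor $\RH$, with values in unital systems and normalized morphisms, from \cite[\S4.1]{BS}, \cite[\S4]{AS} and \cite[Theorem A]{HP}. Its value on a simplex is computed after pulling back to that simplex. It preserves the underlying bundle, and we need only the following description.

On vertices, $\RH$ gives the $0$-form parts of the connection and of a morphism, and its higher components vanish. Let $\sigma$ be a $k$-simplex with $k\ge1$, and write $\sigma^*\E=d+\omega$. Then
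\begin{equation}\label{chen}
\RH(\E)_k(\sigma)=\delta_{k1}\id+\sum_{r\ge1}\ \sum_{\substack{j_1+\dots+j_r=k-1+r\\ j_l\ge1}}\pm\int_{I^{k-1}}\theta^*\!\int\omega^{j_1}\cdots\omega^{j_r}.
\end{equation}
The inner integral is Chen's iterated integral, and $\theta$ is a fixed piecewise smooth family of paths that sweeps out $\Delta^k$ once. In particular the term with $r=1$ is $\pm\int_{\Delta^k}\omega^k$. The component $\RH_m(\phi_m\otimes\dots\otimes\phi_1)$ is given by the same series without the first term, with each of $\phi_m,\dots,\phi_1$ inserted once, in order, among the connection forms. All signs depend only on the degrees involved.

The $r$-th term of these series is $O(C^r/r!)$, as is each of its derivatives along a plot. Hence $\RH$ takes values in $\Loc^{\fin}(\pi_\infty\A)$.

\begin{Prop}\label{sec}
The composite $S=\VE\circ\RH$ is a dg-functor that multiplies each homogeneous block of a connection form or of a morphism by a sign depending only on its degrees. In particular $S^2=\id$.
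\end{Prop}
\begin{proof}
Evaluate \eqref{chen} on $\sigma[x,x+sv_1,\dots,x+sv_k]$. A $j$-form pulls back to $O(s^j)$, so the terms with $r\ge2$ add up to $O(s^{k+1})$. The term with $r=1$ is $\pm\frac{s^k}{k!}\omega^k_x(v_1,\dots,v_k)+O(s^{k+1})$. By \eqref{lead} this proves the claim on objects, and the same computation applies to $\RH_1$. For $m\ge2$ every term of $\RH_m$ has $r\ge2$, so $\VE\circ\RH_m=0$.
\end{proof}

The involution $S$ only records the difference between sign conventions. We absorb it by replacing $\RH$ with $\RH\circ S$, so that $\VE\circ\RH=\id$. This has no effect on whether $\RH$ is a quasi-equivalence.

\subsection{$\VE$ is Quasi-fully Faithful}

Let $X$ be an affine simplicial space. For $p\ge-1$ put $X^p_n=X_{p+1+n}$, and regard $\Delta^{p+1+n}$ as the join of a front face $\Delta^p$ and a back face $\Delta^n$. An affine map $\ell\colon\Delta^m\to\Delta^n$ acts on $X^p$ through the affine map that fixes the front vertices and equals $\ell$ on the back face. This makes $X^p$ an affine simplicial space, with $X^{-1}=X$. Restriction to the back face is a map $\pi\colon X^p\to X$ of affine simplicial spaces. So is deletion of the $i$-th front vertex, $d_i\colon X^p\to X^{p-1}$, and $\pi d_i=\pi$.

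Fix objects $F,F'$ of $\Loc(X)$, and put
\[
H^p=\Loc(X^p)(\pi^*F,\pi^*F'),\qquad \bar H^p=\Pc(X^p)(\pi^*\VE F,\pi^*\VE F').
\]
With $b=\sum_i(-1)^id_i^*$ these are double complexes, and $\VE\colon H^\bullet\to\bar H^\bullet$ is a map of double complexes. We form total complexes with products, and give them the differential $b+(-1)^pD$.

\begin{Lem}\label{descent}
The total complexes $\prod_{p\ge-1}H^p$ and $\prod_{p\ge-1}\bar H^p$ are acyclic.
\end{Lem}
\begin{proof}
For $\tau\in X^{p-1}_n$ and $x\in\Delta^n$, let $x*\tau\in X^p_n$ be obtained from $\tau$ by taking the point $x$ of the back face as a new first front vertex. This is an affine substitution, smooth in $(x,\tau)$, and
\[
d_0(x*\tau)=\tau,\qquad d_{i+1}(x*\tau)=x*d_i\tau,\qquad x*(\tau\ell)=(\ell(x)*\tau)\ell .
\]
Define $h\colon H^p\to H^{p-1}$ and $h\colon\bar H^p\to\bar H^{p-1}$, respectively, by
\[
(h\phi)(\tau)=\phi(e_0*\tau),\qquad (h\phi)(\tau)_x=\phi(x*\tau)_x ,
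\]
and let $h=0$ for $p=-1$. The third identity shows that $h$ preserves normalized cochains and natural forms. The first two give $hb+bh=1$.

The operator $h$ preserves the cochain degree or form degree $k$. It commutes with $D_0$, because $\pi(x*\tau)=\pi\tau$ and $D_0$ acts pointwise. So $h$ contracts each graded piece for the filtration by $k$, on which the differential is $b+(-1)^pD_0$. Lemma \ref{filt} finishes the proof.
\end{proof}

\begin{Lem}\label{cone}
For $p\ge0$, the map $\VE\colon H^p\to\bar H^p$ is a quasi-isomorphism.
\end{Lem}
\begin{proof}
Let $\rho\colon X^p_n\to X_p$ be restriction to the front face. It is invariant under the affine action. A complex of bundles $(V,\partial)$ on $X_p$ therefore gives an infinity-local system $\rho^*V$ on $X^p$, with components $\partial,\id,0,0,\dots$. Its image under $\VE$ is $d+\partial$.

For $\tau\in X^p_n$, let $\hat\tau\in X^p_{n+1}$ be obtained by taking the first front vertex as a new first back vertex. Then $\partial_0\hat\tau=\tau$, and $\partial_{j+1}\hat\tau=\widehat{\partial_j\tau}$ if $n\ge1$. The first vertex of $\hat\tau$ depends only on $\rho\tau$. We denote it by $\nu(\rho\tau)$, so that $\nu\colon X_p\to X_0^p$ is a smooth section of $\rho$.

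\emph{Step 1: constant objects.} Let $V,V'$ be complexes of bundles on $X_p$, and let $\Gamma$ be the complex of smooth bundle maps between them. We claim that $\rho^*$ is a homotopy equivalence from $\Gamma$ to each of
\[
\Loc(X^p)(\rho^*V,\rho^*V')\qquad\text{and}\qquad\Pc(X^p)(\VE\rho^*V,\VE\rho^*V').
\]
Let $\nu^*$ take the component with $k=0$ and restrict it along $\nu$. Then $\nu^*\rho^*=1$.

On the first complex $D=\tilde\delta+D_0$. Put $(\kappa\phi)(\tau)=(-1)^{|\phi|-1}\phi(\hat\tau)$. This is normalized and $\kappa$ anticommutes with $D_0$. The formulas for the faces of $\hat\tau$ give $\tilde\delta\kappa+\kappa\tilde\delta=1-\rho^*\nu^*$.

On the second complex $D=d+D_0$. Regard $\Delta^{n+1}$ as the cone with apex $e_0$ on $\Delta^n$, and let $\gamma\colon[0,1]\times\Delta^n\to\Delta^{n+1}$ be $\gamma(t,x)=(1-t)e_0+tx$. Put
\[
(\kappa\phi)(\tau)=\int_0^1\iota_{\partial_t}\gamma^*\phi(\hat\tau)\,dt .
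\]
This is a natural form, because $\widehat{\tau\ell}$ is the restriction of $\hat\tau$ along the cone on $\ell$. Again $\kappa$ anticommutes with $D_0$. The usual homotopy formula and the naturality of $\phi$ give $d\kappa+\kappa d=1-\rho^*\nu^*$.

This proves the claim. Since $\VE\rho^*=\rho^*$ on $\Gamma$, the functor $\VE$ is a quasi-isomorphism on the morphisms from $\rho^*V$ to $\rho^*V'$.

\emph{Step 2: $\pi^*F$ is equivalent to a constant object.} Let $V$ be the pull-back of $(E,F_0)$ to $X_p$ along the first vertex. Define a normalized cochain $\phi\colon\pi^*F\to\rho^*V$ of degree $0$ by
\[
\phi_k(\tau)=F_{k+1}(\pi\hat\tau).
\]
For $\tau\in X^p_k$ we have
\[
(D\phi)(\tau)=F_0\,\phi_k(\tau)+\sum_{j=0}^{k-1}(-1)^j\phi_{k-1}(\partial_j\tau)-\sum_{j=0}^k(-1)^j\phi_j(\tau_{(0\dots j)})F_{k-j}(\pi\tau_{(j\dots k)}).
\]
This vanishes by \eqref{MC} for the simplex $\pi\hat\tau$.

For $\tau\in X_0^p$ we have $\phi_0(\tau)=F_1(\eta)$, where $\eta=\pi\hat\tau$ is an edge. By \eqref{MC}, the map $F_1(\eta[e_1,e_0])$ is a homotopy inverse of $F_1(\eta)$, with homotopies $F_2(\eta[e_0,e_1,e_0])$ and $F_2(\eta[e_1,e_0,e_1])$. All of these are smooth in $\tau$. By Lemma \ref{HE}, $\phi$ is a homotopy equivalence.

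In the same way $\pi^*F'$ is homotopy equivalent to some $\rho^*V'$. A dg-functor preserves homotopy equivalences, so the lemma follows from Step 1.
\end{proof}

\begin{Prop}\label{ff}
$\VE\colon\Loc(X)(F,F')\to\Pc(X)(\VE F,\VE F')$ is a quasi-isomorphism.
\end{Prop}
\begin{proof}
By Lemma \ref{descent}, the maps $H^{-1}\to\prod_{p\ge0}H^p$ and $\bar H^{-1}\to\prod_{p\ge0}\bar H^p$ are quasi-isomorphisms. By Lemma \ref{cone}, and Lemma \ref{filt} for the filtration by $p$, so is $\VE\colon\prod_{p\ge0}H^p\to\prod_{p\ge0}\bar H^p$.
\end{proof}

\subsection{$\RH$ is Essentially Surjective}

\begin{proof}[Proof of Theorem \ref{main}]
The first sentence of (a) follows from Propositions \ref{VE}, \ref{Hol} and \ref{ff}. Suppose that $\VE F=\VE F'$. A surjective quasi-isomorphism is surjective on cocycles. So there is a closed $\phi\colon F\to F'$ of degree $0$ with $\VE\phi=\id$, and then $\phi_0=\id$. The geometric series $\sum_r(1-\phi)^{\cup r}$ is finite on each simplex, and is inverse to $\phi$. This proves (a).

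For (b), identify $\Pc(\pi_\infty\A)$ with $\Pc_\A$ by Proposition \ref{nat}. Then $\VE$ is a quasi-equivalence by (a). Since $\VE\circ\RH=\id$, the map $\RH_1$ is a quasi-isomorphism on all morphism complexes. If $F$ has finite type, then $F$ and $\RH(\VE F)$ have the same image under $\VE$. They are therefore isomorphic by (a).
\end{proof}

\section{Examples and Extensions}\label{sec:ex}

\subsection{Foliations}

Theorem \ref{main} applies to the leafwise de Rham algebra of any regular foliation, and to the universal Lie $\infty$-algebroid of any singular foliation that has a geometric resolution \cite{LLS}. It also shows that morphisms of smooth infinity-local systems are local, up to homotopy.

Let $F,F'$ be objects of $\Loc^{\fin}(\pi_\infty\A)$. For $U\subset M$ open, let $\mathcal H(U)$ be the complex of morphisms between their restrictions to $\pi_\infty(\A|_U)$. Let $\underline{\mathcal H}$ be the associated complex of sheaves. For regular foliations the next statement is the ``raw Hom comparison'' conjecture of \cite[\S2]{Z1}.

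\begin{Cor}
The map $\mathcal H(M)\to\Gamma(M,\underline{\mathcal H})$ is a quasi-isomorphism.
\end{Cor}
\begin{proof}
The complexes $\Pc_{\A|_U}(\VE F,\VE F')$ form a complex of sheaves $\mathcal K$. The map $\VE\colon\mathcal H\to\mathcal K$ is a quasi-isomorphism on every $U$. So it induces a quasi-isomorphism of complexes of sheaves $\underline{\mathcal H}\to\mathcal K$. Both complexes are bounded below. Their terms are $C^\infty_M$-modules, with functions acting on cochains through the first vertex, and hence are fine. Thus $\Gamma(M,\underline{\mathcal H})\to\mathcal K(M)$ is a quasi-isomorphism. So is its composite with the map in the statement.
\end{proof}

\subsection{Diffeological Spaces}

Let $Y$ be a diffeological space. Let $X_n$ be the set of maps $\Delta^n\to Y$ that extend locally to plots. A family $U\to X_n$ is declared a plot if the map $U\times\Delta^n\to Y$ extends locally to plots. This defines an affine simplicial space. For arbitrary singular cochains the de Rham theorem fails on $Y$ in general, for instance on an irrational torus; see \cite{Ku}. For smooth cochains it always holds.

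\begin{Cor}
For every diffeological space $Y$, integration is a quasi-isomorphism from Souriau's de Rham complex $\Omega(Y)$ to the complex of normalized smooth cochains on $X$.
\end{Cor}
\begin{proof}
A form on $Y$ gives a natural form on $X$ by pull-back. Conversely, a natural form on $X$ and a plot $O\to Y$ give a natural form on $\pi_\infty O$. By Proposition \ref{nat} this is a form on $O$, and by uniqueness these forms are compatible with reparametrization. The two constructions are inverse. Indeed $\phi(\sigma)_x$ is determined by the small affine simplices of $\sigma$ at $x$, and these factor through plots.

Now apply Theorem \ref{main}(a) to the endomorphisms of the trivial line bundle. Up to the signs $\varepsilon_k$, integration is the right inverse \eqref{int} of $\VE$, and it is a chain map by Stokes' theorem.
\end{proof}

\subsection{Forgetting Smoothness}

Let $\Loc^\delta(\pi_\infty\A)$ be the dg-category of unital infinity-local systems with finite-dimensional fibres on the underlying simplicial set, with no smoothness condition. The theorem of Block and Smith, read as usual for such systems, says that $\RH$ is a quasi-equivalence onto $\Loc^\delta(\pi_\infty M)$ when $M$ is compact. By Theorem \ref{main} it is a consequence of the ``if'' part of the next proposition, whose proof reuses their spectral sequence.

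\begin{Prop}
Let $\A$ be the dga of a Lie algebroid $A$ over a connected manifold $M$. The forgetful functor $u\colon\Loc^{\fin}(\pi_\infty\A)\to\Loc^\delta(\pi_\infty\A)$ is a quasi-equivalence if and only if the anchor $A\to TM$ is an isomorphism.
\end{Prop}
\begin{proof}
Suppose that $A=TM$, and let $F$ be smooth. As in the proof of Lemma \ref{cone}, $F_1$ is a quasi-isomorphism along every path. So the cohomology of the fibres has constant dimension in each degree. The ranks of the components of $F_0$ are lower semicontinuous, hence they are constant too. Thus $(E,F_0)$ is the sum of its cohomology bundle $H(F)$ and a contractible complex.

For two smooth objects, filter the morphisms by $k$ in both categories. The filtrations are finite in each degree. The $E_1$-terms are the smooth, respectively arbitrary, normalized cochains with values in the flat bundles $L=\Hom^r(H(F),H(F'))$. Integration \eqref{int} is a chain map from $\Omega(M,L)$ to the smooth cochains, and it is a quasi-isomorphism by Theorem \ref{main}. Its composite with $u$ is the classical de Rham quasi-isomorphism. So $u$ is an isomorphism on $E_2$, and is quasi-fully faithful.

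Now let $F$ be any object of $\Loc^\delta$. The canonical truncations $\tau_{\le j}$ of the fibres are preserved by all the $F_k$. By Lemma \ref{HE}, applied with the discrete smooth structure, they exhibit $F$ up to homotopy equivalence as a finite iterated cone of shifted ordinary local systems. These lie in the essential image of $u$, by the classical Riemann--Hilbert correspondence. Since $u$ is quasi-fully faithful and preserves shifts and cones, $F$ lies in the essential image too.

Conversely, suppose first that the anchor is not surjective at some point. The indicator function of the leaf through that point is not continuous. It is a closed endomorphism of the trivial local system, and its class is not in the image of $u$.

It remains to treat a transitive $A$ with isotropy algebra $\g\ne0$ at a point $x$. Let $\Pi$ be the group of $A$-loops at $x$ modulo $A$-homotopy, and let $G$ be the simply connected group of $\g$. By \cite[\S3]{CF} there is an exact sequence
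\[
\pi_2(M)\to G\to\Pi\to\pi_1(M)\to1,
\]
in which $\exp\zeta$ maps to the class of the constant $A$-path $\zeta\in\g$. Parallel transport in the isotropy bundle extends the adjoint representation of $G$ to a representation $\Ad$ of $\Pi$, and $g\exp(\zeta)g^{-1}=\exp(\Ad_g\zeta)$ in $\Pi$.

A finite-dimensional representation $\varrho$ of the abstract group $\Pi$ defines an ordinary local system on $\pi_\infty\A$. If this is homotopy equivalent to a smooth $F$, then $\varrho$ is the action of loops on $H^0(E_x,F_0)$. In that case $t\mapsto\varrho(\exp t\zeta)$ is continuous for each $\zeta$. We construct a $\varrho$ for which this fails.

Fix a basis of $\g$. For any countable subfield $\Bbbk\subset\R$ there is a non-zero derivation $\vartheta$ of the field $\R$ that vanishes on $\Bbbk$. It is additive and vanishes on $\mathbb Q$, so it is unbounded on every interval. We apply it entrywise to vectors and matrices.

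If $\g$ is not abelian, take $\Bbbk=\mathbb Q$ and
\[
\varrho=\begin{pmatrix}\Ad&\vartheta\Ad\\0&\Ad\end{pmatrix}.
\]
For suitable $\zeta$, some entry of $\Ad_{\exp t\zeta}$ is non-constant on $[0,1]$. Its image under $\vartheta$ is then unbounded on $[0,1]$.

If $\g$ is abelian, then $\Pi$ is an extension of the countable group $\pi_1(M)$ by $\g/N$, with $N$ countable. Choose a cocycle for this extension and lift its values to $\g$. Choose $\Bbbk$ to contain the coordinates of these lifts and of the elements of $N$, and the entries of all the matrices $\Ad_g$. Then $\vartheta$ induces an equivariant homomorphism $\g/N\to\g$ that kills the cocycle. So it extends to a homomorphism
\[
\varrho\colon\Pi\to\g\rtimes GL(\g)\subset GL(\g\oplus\R).
\]
For a basis vector $\zeta$, the element $\varrho(\exp t\zeta)$ is translation by $\vartheta(t)\zeta$, which is not continuous in $t$.
\end{proof}

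\end{document}
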